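\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Simulation on succinct one-counter nets with one, two, and three control states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jančar, Osička and Sawa proved that every relation between bisimilarity and simulation preorder is EXPSPACE-hard on one-counter nets with binary updates. We prove that this holds already for one fixed net with three control states, in which only a numerical parameter varies. We also determine what happens with fewer states: simulation is EXPTIME-complete for two control states, and coNP-complete for one.

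Finally, we show that the interval of EXPSPACE-hard relations does not extend to trace inclusion. Every relation between bisimilarity and trace inclusion is PSPACE-hard on succinct one-counter nets, but some relation between simulation preorder and trace inclusion is decidable in polynomial space.
\end{abstract}

\maketitle

\section{Introduction}

A one-counter net (OCN) is a finite automaton whose transitions carry actions and add integers to a counter. The counter must stay nonnegative, and there is no test for zero. The net is \emph{unary} if all updates are in $\{-1,0,1\}$, and \emph{succinct} (a SOCN) if they are arbitrary integers given in binary.

Abdulla and \v{C}er\={a}ns~\cite{AC98} proved that simulation preorder is decidable on OCNs, and a geometric proof followed in~\cite{JMS99}. For unary nets the problem is PSPACE-complete, by results of Srba~\cite{Srb09} and of Hofman, Lasota, Mayr and Totzke~\cite{HLMT16}. Bisimilarity has the same complexity~\cite{Srb09,BGJ14}, while trace inclusion is undecidable~\cite{HMT13}.

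The succinct case was settled by Jančar, Osička and Sawa~\cite{JOS23}, after related lower bounds for model checking~\cite{GHOW10} and for reachability games~\cite{Hun15}. They showed that all relations between bisimilarity and simulation are EXPSPACE-hard on SOCNs, which matches the upper bound for simulation. Their reduction stores the input word of a Turing machine in the control states, so the number of states is unbounded.

This leaves two questions. The first is how much finite control the hardness needs. Some lower bounds for one binary counter survive without control states, e.g.\ for robot games~\cite{AR13} and for bounded reachability~\cite{Chen26}. For simulation there is an obstacle to moving the control into the counter: the configurations with a given state form a chain in the preorder. The second question is whether the interval of hard relations can be widened. The lower bounds for bisimilarity on finite systems (PTIME) and on their compositions (EXPTIME) hold for all relations up to trace inclusion~\cite{SJ05,SJ09}, and one might expect the same here.

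\para{Our contribution}
We answer both questions. Theorem~\ref{th:three} gives the EXPSPACE-hardness of all relations between bisimilarity and simulation for \emph{three} control states. The actions, the rules and the two compared configurations are fixed as well; the only input is one number that occurs in some updates. Together with Theorems~\ref{th:lower} and~\ref{th:upper}, this yields a complete classification:
\begin{center}
\begin{tabular}{lccc}
\toprule
control states & $1$ & $2$ & $3$ or more\\
\midrule
simulation on SOCNs & coNP-complete & EXPTIME-complete & EXPSPACE-complete\\
\bottomrule
\end{tabular}
\end{center}
Hence three states are necessary, unless $\mathrm{EXPTIME}=\mathrm{EXPSPACE}$. If the two configurations come from separate nets, then simulation of a one-state net by a two-state net is already EXPSPACE-hard, whereas simulation of any SOCN by a one-state net is in PSPACE.

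The answer to the second question is negative, without any complexity assumption. By Theorem~\ref{th:trace}, the best lower bound common to all relations between bisimilarity and trace inclusion on SOCNs is PSPACE-hardness.

Let us sketch the ideas. For finite sets $A,B\subseteq\Z$, let $X(A,B)$ be the least set $X\subseteq\N$ with
\begin{equation}\label{eq:X}
X\supseteq\{0,1\}\cup\big(\N\cap(X+A)\cap(X+B)\big).
\end{equation}
E.g., $X(\{3\},\{2\})=\{0,1,3\}$. We show that this single inclusion can describe an exponential-space computation, by placing the variables of a larger system in suitable residue classes. Such an encoding is due to Jeż and Okhotin~\cite{JO11}, who used it for conjunctive grammars; we need a version with only one intersection. That intersection is then implemented by a single gadget of the ``Defender's forcing'' kind~\cite{JS08}, whose three states serve both as its entries and as its exits.

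The upper bound for two states is the longest part. In the simulation game Defender then has at most two sensible answers to each move. We prove that, for large counter values, either one answer is always at least as good as the other, or the outcome of one of them is monotone along arithmetic progressions. This turns the game into exponentially many reachability questions.

\para{Organization of the paper}
Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:three} treats three states. Section~\ref{sec:lower} deals with one state and with the lower bound for two states; the matching upper bound is in Section~\ref{sec:upper}. Section~\ref{sec:trace} concerns trace inclusion, and Section~\ref{sec:rem} lists two open questions.

\section{Basic Definitions}\label{sec:def}

We write $\N=\{0,1,2,\dots\}$, and $[i,j]$ for intervals of integers. Hardness refers to polynomial-time many-one reductions.

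\para{Nets and behavioural relations}
A \emph{SOCN} $\calN=(Q,Act,\delta)$ has finite sets of \emph{control states}, \emph{actions}, and \emph{rules} $i\gt{a,z}j$, where $i,j\in Q$, $a\in Act$, and $z\in\Z$ is the \emph{effect}. Its \emph{configurations} are written $i(m)$, with $m\in\N$. A rule $i\gt{a,z}j$ yields the \emph{moves} $i(m)\gt{a}j(m+z)$ for all $m$ with $m,m+z\in\N$.

A relation $R$ on configurations is a \emph{simulation} if, whenever $(c,d)\in R$ and $c\gt{a}c'$, there is $d\gt{a}d'$ with $(c',d')\in R$. We call the first move \emph{Attacker's}, and the second \emph{Defender's} answer. If $R^{-1}$ is a simulation too, then $R$ is a \emph{bisimulation}. The greatest simulation is denoted by $\preceq$, and the greatest bisimulation by $\sim$. \emph{Trace inclusion} $c\sqsubseteq d$ means that each finite sequence of actions performable from $c$ is performable from $d$. We have ${\sim}\subseteq{\preceq}\subseteq{\sqsubseteq}$, and $i(m)\preceq i(m+1)$. To \emph{decide} a relation is to decide whether it contains two given configurations of a given net, all numbers being in binary.

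\para{Threshold vectors}
We use the formulas $\varphi::=\true\mid\varphi\wedge\varphi\mid\dia{a}\varphi$, where $\dia{a}\varphi$ says that some $a$-move leads to a configuration satisfying $\varphi$. Since the branching is finite, $c\preceq d$ iff $d$ satisfies all formulas that $c$ satisfies (see, e.g.,~\cite{vG01}).

The \emph{threshold vector} $t(\varphi)\in(\N\cup\{\infty\})^Q$ gives for each state $i$ the least $m$ such that $i(m)$ satisfies $\varphi$. (Similar vectors are used for words in~\cite{AN26}.) Hence
\begin{equation}\label{eq:char}
i(m)\not\preceq j(n)\quad\text{iff}\quad\text{some threshold vector $t$ has $t_i\le m$ and $t_j>n$.}
\end{equation}
For $x\in(\Z\cup\{\infty\})^Q$ we put $(M_ax)_i=\min\{x_j-z\mid i\gt{a,z}j\}$, where $\min\emptyset=\infty$. With $\vee$ denoting the componentwise maximum, we have
\begin{equation}\label{eq:thr}
t(\true)=\mathbf 0,\qquad t(\varphi\wedge\psi)=t(\varphi)\vee t(\psi),\qquad t(\dia{a}\varphi)=\mathbf 0\vee M_a\,t(\varphi).
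\end{equation}
The maps $M_a$ are monotone and \emph{homogeneous}: $M_a(x+\lambda)=M_ax+\lambda$, where $\lambda\in\Z$ is added to all coordinates.

\section{EXPSPACE-Hardness for Three Control States}\label{sec:three}

This section proves the following strengthening of the main theorem of~\cite{JOS23}.

\begin{thm}\label{th:three}
There are constants $K,k$ and a net $\calN[m]$ with control states $s,\ell,r$ and a fixed list of rules, with effects of the form $c$ or $c-Km$ for integer constants $c$, such that the following holds. For every relation $\rho$ with ${\sim}\subseteq\rho\subseteq{\preceq}$ it is EXPSPACE-hard to decide, given $m$ in binary, whether $(s(k),\ell(k-2))\in\rho$ in $\calN[m]$.
\end{thm}

The first two steps of the proof also have EXPTIME versions, which we need in Section~\ref{sec:lower}.

\subsection{Systems of inclusions}
A \emph{system} has finitely many variables ranging over subsets of $\N$, one of which is $O=\{0\}$, and finitely many \emph{clauses}
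\[
V\supseteq(U+c)\cap(U'+c'),\qquad\text{where } c,c'\in\Z \text{ and } V\notin\{O,U,U'\}.
\]
Right-hand sides are implicitly intersected with $\N$. We call $V$ the \emph{head} and $c,c'$ the \emph{shifts}, and we write $V\supseteq U+c$ if the two terms coincide. A variable also denotes its value in the least solution. Longer intersections, and clauses whose head occurs on the right, can be expressed by auxiliary variables and zero shifts.

\begin{lem}\label{lem:systems}\hfill
\begin{enumerate}
\item There is a fixed system with shifts of the form $c$ or $m+c$, and its variable $Z$, such that it is EXPSPACE-hard to decide, given $m$ in binary, whether $0\in Z$.
\item It is EXPTIME-hard to decide, given a system with positive shifts, a variable $Z$ and $n\in\N$, whether $n\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By padding, there is an EXPSPACE-complete language $L\subseteq\{0,1\}^*$ decidable in space $2^n$. To a word $w$ we assign the number $m$ with binary notation $11w$; thus $m\geq 3\cdot2^{|w|}$. There is a fixed deterministic linear bounded automaton which, started in state $q_0$ at the left end of the tape ${\vdash}\,\square^{m-2}\,{\dashv}$, counts the cells, recovers $w$, and accepts iff $w\in L$. It neither crosses nor rewrites the endmarkers, and we let its halting configuration repeat forever.

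As in~\cite{JOS23}, we concatenate the configurations into one sequence $S(1)S(2)\cdots$. Each configuration has length $m$, the state being attached to the scanned symbol. We put $S(0)={\dashv}$. There is a function $D$, independent of $m$, with
\[
S(i)=D\big(S(i-m-1),S(i-m),S(i-m+1)\big)\quad\text{for all } i>m.
\]
We take variables $Y$, $Z$, and $V_\beta$ for each symbol $\beta$, and the clauses
\begin{gather*}
Y\supseteq O+(m-3),\qquad Y\supseteq Y-1,\qquad V_\square\supseteq Y+2,\\
V_{\dashv}\supseteq O,\qquad V_{(q_0,\vdash)}\supseteq O+1,\qquad V_{\dashv}\supseteq O+m,\\
V_{D(\beta_1,\beta_2,\beta_3)}\supseteq(V_{\beta_1}+m+1)\cap(V_{\beta_2}+m)\cap(V_{\beta_3}+m-1),\\
Z\supseteq Z-1,\qquad Z\supseteq V_\beta\ \text{ for all $\beta$ containing the accepting state.}
\end{gather*}
Then $Y=[0,m-3]$, so the first two lines describe exactly $S(0),\dots,S(m)$. The third line produces only numbers greater than $m$. By induction on $i$ we get $i\in V_\beta$ iff $S(i)=\beta$. Hence $0\in Z$ iff $w\in L$.

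(2) A countdown game has a finite set $P$ of states and transitions $(p,d,p')$ with $d>0$ in binary. In a position $(p,n)$ with $n>0$, Eve picks some $d\le n$ for which there is a transition $(p,d,p')$, and loses if she cannot. Adam picks such a transition, and the play continues in $(p',n-d)$. Eve wins when the counter reaches $0$. Deciding the winner is EXPTIME-hard~\cite{JSL08}.

Let $b=|P|+1$. For each $p$ we take the clause $V_p\supseteq O+1$. For each pair $(p,d)$ whose transitions lead to $p_1,\dots,p_e$, where $e\geq1$, we add fresh variables $Y_1,\dots,Y_e$ and the clauses
\[
Y_1\supseteq V_{p_1}+1,\qquad Y_j\supseteq(Y_{j-1}+1)\cap(V_{p_j}+j)\ \ (2\le j\le e),\qquad V_p\supseteq Y_e+(bd-e).
\]
All shifts are positive and $Y_e=\bigcap_j(V_{p_j}+e)$. Hence $V_p=\{bn+1\mid\text{Eve wins from }(p,n)\}$.
\end{proof}

\subsection{One variable and one intersection}

\begin{lem}\label{lem:one}
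Given a system, a variable $Z$ and $n\in\N$, we can construct in polynomial time finite sets $A,B\subseteq\Z$ with $1\in A$, and a number $k\ge2$, such that
\[
n\in Z\quad\text{iff}\quad k\in X(A,B)+A .
\]
If all shifts are positive, then so are all elements of $A$ and $B$. For the system of Lemma~\ref{lem:systems}(1) and $n=0$, the number $k$ is fixed, and $A,B$ are given by fixed lists of expressions $c$ or $Km+c$.
\end{lem}

\begin{proof}
We add a clause $Z'\supseteq Z+1$ with a fresh head, and regard the definition of $O$ as one more clause, with head $O$ and right-hand side $\{0\}$. Each clause gets two \emph{gates}, a \emph{left} one and a \emph{right} one. Gates are numbers: the left and the right gate of the clause for $O$ are $0$ and $1$, and the other gates are $4,4^2,\dots,4^e$. Let $K=4^{e+1}$. By looking at the digits in base $4$ we see that
\begin{equation}\label{eq:sidon}
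\text{a multiset of three gates is determined by its sum modulo $K$.}
\end{equation}
By $[g]\subseteq\N$ we denote the value of the right-hand side of the clause of $g$. Each variable is the union of the sets $[g]$ over the left gates, and also over the right gates, of its clauses.

For each of the two gates $g$ of each clause $V\supseteq(U+c)\cap(U'+c')$ we put
\begin{itemize}
\item $Kc+g-u$ in $A$, for every left gate $u$ of a clause with head $U$;
\item $Kc'+g-v$ in $B$, for every right gate $v$ of a clause with head $U'$.
\end{itemize}
We also put $1$ in $A$; it has the above form with $c=0$, $g=1$, $u=0$. Note that always $u\ne g$ and $v\ne g$. We claim that $X=X(A,B)$ equals
\[
X^*=\{Kj+g\mid g\text{ is a gate},\ j\in[g]\}.
\]
The inclusion $X^*\subseteq X$ follows by induction on the derivation of $j\in[g]$. For the converse we verify that $X^*$ satisfies~\eqref{eq:X}. It contains $0$ and $1$. Consider a nonnegative number
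\[
x=(Kj+h)+(Kc+g-u)=(Kj'+h')+(Kc'+g'-v)
\]
in $(X^*+A)\cap(X^*+B)$, where $j\in[h]$ and $j'\in[h']$. By~\eqref{eq:sidon}, the multisets $\{h,g,v\}$ and $\{h',g',u\}$ are equal. The left gate $u$ differs from $g$ and from the right gate $v$, hence $u=h$. Now $\{g,v\}=\{h',g'\}$ and $v\ne g'$, hence $v=h'$ and $g=g'$. In particular $g\neq 1$. Thus $j+c=j'+c'$ is nonnegative and belongs to both terms of the clause of $g$. Therefore $x=K(j+c)+g\in X^*$.

Let $g_0$ be a gate of the clause $Z'\supseteq Z+1$, and let $k=K(n+1)+g_0$. If $n\in Z$, then $k\in X\smallsetminus\{0,1\}\subseteq X+A$. Conversely, let $k=(Kj+h)+(Kc+g-u)\in X+A$, with $j\in[h]$. By~\eqref{eq:sidon} we have $\{h,g,0\}=\{g_0,u,0\}$, so $u=h$ and $g=g_0$. Then $c=1$ and $n=j\in[u]\subseteq Z$. The remaining statements are clear from the construction.
\end{proof}

\subsection{The net}
Given $A$ and $B$, we take the states $s,\ell,r$, an action $a_c$ for each $c\in A$, and an action $b_c$ for each $c\in B$. The rules for $a_c$ and $b_c$ have the following effects.
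\begin{center}
\begin{tabular}{llcc}
\toprule
 & to $s$ & to $\ell$ & to $r$\\
\midrule
from $s$ & $-c$ & $-c-2$ & $-c-2$\\
from $\ell$ & $-c+2$, only for $b_c$ & $-c$ & $-c$\\
from $r$ & $-c+2$, only for $a_c$ & $-c$ & $-c$\\
\bottomrule
\end{tabular}
\end{center}
We write $s[n]=s(n)$ for $n\ge0$, and $\ell[n]=\ell(n-2)$, $r[n]=r(n-2)$ for $n\geq2$. In this notation, an action with index $c$ leads from each $i[n]$ to each existing $j[n-c]$, with two exceptions: $a_c$ does not lead from $\ell$ to $s$, and $b_c$ does not lead from $r$ to $s$.

\begin{lem}\label{lem:net}
Let $X=X(A,B)$ and $n\ge2$.
\begin{enumerate}
\item If $n\in X+A$, then $s[n]\not\preceq\ell[n]$. If $n\in X+B$, then $s[n]\not\preceq r[n]$.
\item If $n\notin X+A$, then $s[n]\sim\ell[n]$. If $n\notin X+B$, then $s[n]\sim r[n]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X'$ consist of $0$, $1$, and all $x\ge2$ such that $s[x]$ is simulated neither by $\ell[x]$ nor by $r[x]$. Let $n=x+c\geq 2$ with $x\in X'$ and $c\in A$. The move $s[n]\gt{a_c}s[x]$ can be answered from $\ell[n]$ only by going to $\ell[x]$ or $r[x]$, and not at all if $x\le1$. Hence $s[n]\not\preceq\ell[n]$. The argument for $B$ and $r$ is symmetric. Thus $X'$ satisfies~\eqref{eq:X}, so $X\subseteq X'$, and (1) follows.

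(2) We check that the identity together with the pairs listed in (2) is a bisimulation. Let $n\notin X+A$. Then $s[n]$ and $\ell[n]$ have the same successors under each action, except for the moves $s[n]\gt{a_c}s[n-c]$. For such a move $n-c\in\N\smallsetminus X$. Hence $n-c\geq2$, and $n-c$ lies outside $X+A$ or outside $X+B$. Defender answers by going to $\ell[n-c]$ in the first case, and to $r[n-c]$ in the second. The pairs $(s[n],r[n])$ are symmetric.
\end{proof}

Lemmas~\ref{lem:systems}(1), \ref{lem:one} and~\ref{lem:net} prove Theorem~\ref{th:three}, since EXPSPACE is closed under complement. (If two expressions listing $A$, or $B$, coincide for some $m$, an action is merely duplicated.)

\begin{cor}\label{cor:onetwo}
It is EXPSPACE-hard to decide whether a configuration of a one-state SOCN is simulated by a configuration of a two-state SOCN.
\end{cor}

\begin{proof}
Delete the rules from $s$ to $\ell$ and $r$. Redirect the rules from $\ell$ and $r$ to $s$ so that they lead to $\ell$, with the same effects. The net now splits into the parts $\{s\}$ and $\{\ell,r\}$. The proof of Lemma~\ref{lem:net}(1) is unaffected. Both $\ell$ and $r$ have, for each action with index $c$, a rule with effect $-c$; hence $s(n)\preceq\ell(n)$ for all $n$. So the pairs of Lemma~\ref{lem:net}(2), together with $\preceq$, form a simulation by the same argument as before.
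\end{proof}

\section{One Control State, and EXPTIME-Hardness for Two}\label{sec:lower}

\begin{thm}\label{th:lower}
Simulation is coNP-complete on SOCNs with one control state, and EXPTIME-hard on SOCNs with two control states.
\end{thm}

\subsection{One state}
Let $p$ be the state, and let $z_a$ be the greatest effect of an $a$-rule. By~\eqref{eq:thr}, the finite thresholds are generated from $0$ by the maps $t\mapsto\max(0,t-z_a)$. They are exactly the nonnegative numbers of the form $-\sum_a y_az_a$ with $y_a\in\N$, since positive summands can be added first. By~\eqref{eq:char}, $p(m)\not\preceq p(n)$ iff such a number lies in $[n+1,m]$. This is an integer program, so non-simulation is in NP. For negative effects and $n=m-1$ it is the NP-complete unbounded subset sum problem.

\subsection{Two states}
Informally, we remove $s$, and replace a move to $s$ by a bonus of one counter unit. The bonuses accumulate. But if $A$ and $B$ contain only positive numbers, then plays have at most exponential length, and scaling the counter keeps the accumulated error harmless.

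Formally, let $A,B,k$ be given by Lemmas~\ref{lem:systems}(2) and~\ref{lem:one}. Let $X=X(A,B)$ and $H=k+3$. We write $\ell[x]=\ell(x)$ for $x\ge0$, and $r[x]=r(x-H)$ for $x\ge H$. The rules are chosen to yield the following moves between existing configurations, for both $j\in\{\ell,r\}$:
\begin{align*}
\ell[x]&\gt{a_c}j[x-Hc], & r[x]&\gt{a_c}j[x-Hc+1] &&(c\in A),\\
\ell[x]&\gt{b_c}j[x-Hc+1], & r[x]&\gt{b_c}j[x-Hc] &&(c\in B).
\end{align*}
We express threshold vectors $t=(t_\ell,t_r)$ in these coordinates. The vector of $\true$ is $o=(0,H)$. If $\varphi$ has vector $t$ and $\mu=\min t$, then $\dia{a_c}\varphi$ and $\dia{b_c}\varphi$ have the vectors
\begin{equation}\label{eq:two}
o\vee(\mu+Hc,\ \mu+Hc-1)\qquad\text{and}\qquad(\mu+Hc-1,\ \mu+Hc).
\end{equation}

\begin{lem}
We have $\ell(Hk)\not\preceq\ell(Hk-1)$ iff $k\in X+A$.
\end{lem}

\begin{proof}
By~\eqref{eq:char}, the left-hand side says that some threshold vector has $t_\ell=Hk$.

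For each $n\in X$ there is a threshold vector with minimum $Hn$. For $n=0$ it is $o$. For $n=1$ we apply $a_1$ to $o$ and get $(H,H)$. For $n\geq 2$, induction on the derivation of $n$ and~\eqref{eq:two} give the vectors $(Hn,Hn-1)$ and $(Hn-1,Hn)$, and we take their maximum. If $k\in X+A$, one more use of~\eqref{eq:two} gives $t_\ell=Hk$.

For the converse, let $F=\{Hn-j\mid 0\le j\le n\}$. We note that $Hn+1\notin F$ for all $n\le k$. Indeed, otherwise $Hd-1\le n+d$ for some $d\geq1$, contradicting $H=k+3$. We show by induction on formulas that each threshold vector $t\ne o$ has these properties:
\begin{enumerate}
\item[(i)] $t_\ell,t_r\in F$ and $|t_\ell-t_r|\le1$;
\item[(ii)] if $t_\ell=Hn$ with $n\le k$, then $n\in X+A$;
\item[(iii)] if $t_r=Hn$ with $n\le k$, then $n\in X+B$ or $n=1$.
\end{enumerate}
Conjunctions preserve them, as $o\vee t=t$. Consider~\eqref{eq:two} for a vector $t$ that is $o$ or satisfies (i)--(iii). Then $\mu\in F$, and (i) holds for the new vectors because $c\ge1$. Let $n\le k$. We cannot have $\mu+Hc-1=Hn$, since $H(n-c)+1\notin F$. If $\mu+Hc=Hn$, then either $t=o$, or both coordinates of $t$ equal $H(n-c)$ by (i). In both cases $n-c\in X$. A coordinate $H$ contributed by $o$ corresponds to $n=1$ in (iii). This proves (ii) and (iii), and (ii) for $n=k$ finishes the proof.
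\end{proof}

\section{Simulation for Two Control States is in EXPTIME}\label{sec:upper}

\begin{thm}\label{th:upper}
Simulation on SOCNs with two control states is decidable in exponential time.
\end{thm}

We call a number \emph{small} if it is at most $2^{P(\text{input size})}$, for a polynomial $P$ independent of the input. By $W\ge1$ we denote a small bound on the absolute values of all effects. We put
\[
f_{ij}(m)=\min\{n\mid i(m)\preceq j(n)\}\in\N\cup\{\infty\}.
\]
This function is nondecreasing. By~\eqref{eq:char}, $f_{ij}(m)$ is the supremum of $t_j$ over the threshold vectors with $t_i\le m$.

\subsection{Belts and low paths}
In this subsection the number of states is arbitrary. We use the \emph{belt theorem} of~\cite{HLMT16}, also proved in~\cite[Section~5]{JOS23}, in the following form. For unary nets there is a number $c$, polynomial in the number of states, such that each pair $(i,j)$ is of one of two kinds. Either $f_{ij}(m)=\infty$ for all $m>c$, and we call the pair \emph{vertical}; or there is a fraction $\alpha\geq0$, with numerator and denominator at most $c$, such that $|f_{ij}(m)-\alpha m|\le c$ for all $m$.

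\begin{lem}\label{lem:belt}
For each SOCN there are a small $C\geq1$ and fractions $\alpha_{ij}\ge0$, with numerators and denominators at most $C$, such that $|f_{ij}(m)-\lfloor\alpha_{ij}m\rfloor|\le C$ whenever $f_{ij}(m)$ is finite. If $\alpha_{ij}>0$, then $f_{ij}$ is finite everywhere.
\end{lem}

\begin{proof}
We first pass to two unary nets, with a fresh action $\bullet$. In Attacker's net a rule $i\gt{a,z}j$ becomes a path of $W$ $\bullet$-steps that add $z$ monotonically, then an $a$-step, and then $W$ more $\bullet$-steps. In Defender's net it becomes an $a$-step followed by $W$ $\bullet$-steps that add $z$ monotonically, and each original state gets a $\bullet$-loop. All other effects are $0$. This preserves the functions $f_{ij}$, so the belt theorem holds for SOCNs with a small $c$.

For vertical pairs we put $\alpha_{ij}=0$, and we have to bound their finite values. There are at most $N=|Q|^2(c+1)$ such values. For the other pairs and $m\le c+W$ we have $f_{ij}(m)\le c_1$, where $c_1=c(c+W+1)$. Suppose that a finite vertical value exceeds $c_1+NW$. Then for some $y\ge c_1$ no such value lies in $[y+1,y+W]$, while some lie above $y+W$. We decrease the latter by one, obtaining functions $f'_{ij}$.

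We claim that $\{(i(m),j(n))\mid n\ge f'_{ij}(m)\}$ is a simulation, which contradicts the maximality of $\preceq$. A new pair has $m\le c$, $n\ge y+W$ and $i(m)\preceq j(n+1)$. Defender answers a move to $i'(m')$ by the rule she would use from $j(n+1)$. She reaches $j'(n')$ with $n'\ge y$ and $n'+1\ge f_{i'j'}(m')$. Since $m'\le c+W$, the value $f_{i'j'}(m')$ either is at most $y$ or has been decreased. In both cases $n'\ge f'_{i'j'}(m')$.
\end{proof}

Our algorithms try all \emph{candidate slopes} $(\alpha_{ij})$, i.e., all families of nonnegative fractions with numerators and denominators at most $C$. For a candidate, let $D$ be the product of its denominators, which is small. The \emph{offset} of a pair $(i(m),j(n))$ is $n-\lfloor\alpha_{ij}m\rfloor$. There is a small $h_0$ with the following property.
\begin{quote}
(P)\ \ Let a pair with $m\ge h_0$ have an offset $d\in[-C,C]$, and take a rule for each side. Whether the rules are enabled, and the resulting offset truncated to $[-C-1,C]$, depend only on the rules, on $d$, and on $m\bmod D$.
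\end{quote}
Indeed, for large $m$ all rules are enabled, except when $\alpha_{ij}=0$, in which case $n=d$. If the old and the new slope agree, then the new offset is periodic in $m$. Otherwise they differ by at least $1/C^2$, and for $m\geq h_0$ the new offset is always below $-C$ or always above $C$.

We also need a version of the usual hill-cutting argument (cf.~\cite{VP75}).

\begin{lem}\label{lem:paths}
Consider a directed graph on $P\times\N$, with $P$ finite, and with sets of sources and targets. The second component of a vertex is its \emph{level}. Suppose that edges change the level by at most $W$, and that among the vertices of level at least $h$ the edges, sources and targets are periodic with period $K$. If a target is reachable from a source, then some such path has all levels at most $h+\mathrm{poly}(|P|,K,W)$.
\end{lem}

\begin{proof}
We add a copy of the sources, in which one can climb by $K$ from any level at least $h$, or step to the original source. Dually, we add a copy of the targets in which one can descend. It now suffices to consider paths from the first copy to the second that start and end below $h+K$. Take a shortest one, and fix a vertex of maximal level on it. Let $w=\max(K,W)$.

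For each multiple $y\ge h+K+w$ of $K$ below this peak, take the maximal subpath around the peak whose inner vertices have levels above $y$. Its two ends have levels in $[y-w+1,y]$. Relative to $y$, there are at most $(3|P|w)^2$ possibilities for these ends. If $y<y'$ had the same ends in this sense, we could replace the subpath for $y$ by that for $y'$, shifted down by $y'-y$, and get a shorter path. This bounds the peak.
\end{proof}

\subsection{Monotonicity in nets with two states}
The next proposition is the core of the upper bound. Here $\alpha_{ij}$ are the slopes of Lemma~\ref{lem:belt}.

\begin{prop}\label{prop:mono}
Let $|Q|=2$. For each $i\in Q$ there are small numbers $h_i$ and $\lambda>0$, and a naming $Q=\{j,j'\}$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $f_{ij}(m+\lambda)\ge f_{ij}(m)+\alpha_{ij}\lambda$ for all $m\ge h_i$;
\item[(b)] $f_{ij}(m)\ge f_{ij'}(m)+2W$ for all $m\ge h_i$.
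\end{enumerate}
\end{prop}

The proof takes the rest of this subsection. Let $Q=\{p,q\}$ and $i=p$. If $\alpha_{pp}$ or $\alpha_{pq}$ is $0$, then (a) holds. If they are positive and distinct, then (b) holds. So let them be positive and equal. By reflexivity and transitivity of $\preceq$, all values of $f_{pp}$ are its fixed points. Since $f_{pp}$ is unbounded, both slopes are $1$:
\[
|f_{pp}(m)-m|\le C,\qquad |f_{pq}(m)-m|\le C\qquad\text{for all } m.
\]

\para{Heights and gaps}
Let $T$ be the set of threshold vectors other than $(\infty,\infty)$. For a vector $t=(t_p,t_q)$ we define its \emph{height} $\hgt(t)=\min(t_p,t_q)$ and its \emph{gap} $\gap(t)=t_q-t_p$. If $t\in T$ has $t_p$ finite, then $t_q\le f_{pq}(t_p)$. Hence each $t\in T$ has $t_q$ finite and $-\infty\le\gap(t)\le C$. The vector
\[
\chi(m)=(f_{pp}(m),f_{pq}(m))
\]
is in $T$, being the maximum of two vectors at which the two suprema are attained. Its height is at least $m-C$, and its gap is at least $-2C$. We put $G=2C+2W$.

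For a given action $a$, let $z_{ij}$ be the greatest effect of an $a$-rule from $i$ to $j$, or $-\infty$ if there is none. We call $a$ \emph{pushing} if $q$ has an $a$-rule and $p$ has none, or if $z_{pq}=-\infty<z_{pp}<z_{qq}$. In the first case $M_a$ turns every finite gap into $-\infty$. In the second case it decreases every finite gap.

\begin{clm}
If no action is pushing, then all $t\in T$ have $\gap(t)\ge-G$.
\end{clm}

\begin{proof}
We use induction on formulas. The bound holds for $\mathbf 0$ and is preserved by $\vee$. Let $t\in T$ satisfy it, and let $x=M_at\ne(\infty,\infty)$. Then $p$ has an $a$-rule. If it has one leading to $q$, then $x_p\le t_q+W$ and $x_q\ge t_q-C-W$. Otherwise $x_p=t_p-z_{pp}$ and $z_{qq}\le z_{pp}$, so $\gap(x)\ge\min(-2W,\gap(t))$.
\end{proof}

Let $\gamma_h\in[-2C,C]$ be the greatest gap of a vector in $T$ of height at least $h$. If no action is pushing, let $\eta_h\in[-G,C]$ be the least such gap; otherwise put $\eta_h=-\infty$. Both sequences are monotone in $h$. Hence we can fix a small $h$ with $\gamma_h=\gamma_{h+3G}$ and $\eta_h=\eta_{h+3G}$. We denote these values by $\gamma$ and $\eta$, and put $I=\{g\in\Z\mid\eta\le g\le\gamma\}$.

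An action $a$ is \emph{regular} if both states have an $a$-rule. Then $M_a$ maps $\Z^2$ to $\Z^2$, and it acts on gaps by the function
\begin{equation}\label{eq:sigma}
\sigma_a(g)=\min(-z_{qp},\,g-z_{qq})-\min(-z_{pp},\,g-z_{pq}).
\end{equation}
Each of the two minima has slope $1$ up to a (possibly infinite) breakpoint, and slope $0$ after it. Hence $\sigma_a$ is $1$-Lipschitz, and it is nondecreasing or nonincreasing. The finite ends of $I$ are attained at heights at least $h+3G$, and $M_a$ maps such vectors to vectors of $T$ of height at least $h$. Therefore $\sigma_a(\gamma)\le\gamma$, and $\sigma_a(I)\subseteq I$ if $\eta$ is finite.

\para{Two sufficient conditions for (a)}

\begin{clm}\label{cl:eigen}
Let $\tau:\Z^2\to\Z^2$ be monotone and homogeneous, and let it map all finite vectors of $T$ above some small height into $T$. If $\tau(0,\gamma)=(0,\gamma)+\lambda$ for a small $\lambda>0$, then (a) holds for $j=q$.
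\end{clm}

\begin{proof}
Let $t=\chi(m)$. For $m$ above a small bound we have $\tau(t)\in T$ and $\gap(t)\le\gamma$. The latter gives $(t_q-\gamma,t_q)\le t\le(t_p,t_p+\gamma)$. By applying $\tau$ we get $\tau(t)_p\le t_p+\lambda\le m+\lambda$ and $\tau(t)_q\ge t_q+\lambda$. Hence $f_{pq}(m+\lambda)\ge f_{pq}(m)+\lambda$.
\end{proof}

A \emph{reset} is a composition $M$ of a small number of maps $M_a$ with the following property: if $x\in\Z^2$ has $\gap(x)\in I$ and $\gap(x)\geq-4C$, then $(Mx)_p$ is finite and $\gap(Mx)\ge\gamma$.

\begin{clm}\label{cl:reset}
If there is a reset, then (a) holds for $j=q$.
\end{clm}

\begin{proof}
Let $M$ be a reset with $k$ factors. For each formula we define a monotone homogeneous map by
\[
\pi_{\true}(x)=x,\qquad \pi_{\varphi\wedge\psi}(x)=\pi_\varphi(x)\vee\pi_\psi(x),\qquad \pi_{\dia{a}\varphi}(x)=x\vee M_a\pi_\varphi(x).
\]
By~\eqref{eq:thr}, $\pi_\varphi(\mathbf 0)=t(\varphi)$, and $\pi_\varphi$ maps threshold vectors to threshold vectors. Let $\pi$ be such a map with $\pi(\mathbf 0)=\chi(m_0)$, where $m_0=C+kW+1$.

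Take $t\in T$ with gap $\gamma$ and height at least $h$. Both coordinates of $\pi(t)$ lie between $\hgt(t)+m_0-C$ and $\hgt(t)+m_0+3C$. So the gap of $\pi(t)$ is in $I$ and is at least $-4C$. Each factor of $M$ lowers the height by at most $W$, hence $M\pi(t)$ is in $T$ and is higher than $t$. Its gap is thus at most $\gamma$, and so equal to $\gamma$. Therefore $M\pi(t)=t+\lambda$, where $0<\lambda\le m_0+3C+kW$. Claim~\ref{cl:eigen} applies to $\tau=M\circ\pi$.
\end{proof}

\para{Tracing an extreme gap backwards}

\begin{clm}\label{cl:back}
Let $t\in T$ have height at least $h+G$ and a finite gap $e\in\{\eta,\gamma\}$. Then a shortest formula with vector $t$ has the form $\dia{a}\varphi$, where $a$ is regular and $t=M_a\,t(\varphi)$. Unless $\sigma_a$ is constant, $\hgt(t(\varphi))\ge h$.
\end{clm}

\begin{proof}
If the formula were a conjunction, its parts would have vectors $(x,t_q)$ and $(t_p,y)$, with $x<t_p$ and $y<t_q$. The first has a gap above $e$, and $x\ge t_q-C\ge h$. This excludes $e=\gamma$. If $e=\eta$, then the second has a gap below $\eta$, and $y\ge t_p-G\ge h$, which is impossible as well. So the formula is $\dia{a}\varphi$. Since $t$ is positive and finite, $t=M_a\,t(\varphi)$ and $a$ is regular. If $\sigma_a$ is not constant, then both states are targets of $a$-rules, and so both coordinates of $t(\varphi)$ are at least $\hgt(t)-W$.
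\end{proof}

We can now finish the proof of Proposition~\ref{prop:mono}. If $\eta=\gamma$, then the identity is a reset. So let $\eta<\gamma$. For finite ends $e,e'$ of $I$, an \emph{arrow} $e\to e'$ is a regular action $a$ with $\sigma_a(e)=e'$. We put
\[
E=\begin{cases}
\{\gamma\}&\text{if $\eta=-\infty$, or there is no arrow $\eta\to\gamma$},\\
\{\eta\}&\text{if there is an arrow $\eta\to\gamma$ but no arrow $\gamma\to\eta$},\\
\{\eta,\gamma\}&\text{if there are arrows in both directions}.
\end{cases}
\]
No arrow enters $E$ from outside. From each element of $E$, at most one arrow is needed to reach any element of $E\cup\{\gamma\}$.

We start with a vector of $T$ with a gap in $E$ and height at least $h+3G$. We apply Claim~\ref{cl:back} repeatedly, as long as the current vector has a gap in $E$ and height at least $h+G$. The formulas get shorter, so the process stops. If it meets a constant $\sigma_a$, then $M_a$, followed if necessary by an arrow to $\gamma$, is a reset. Otherwise it stops at a vector $t'$ of height at least $h$, and there are two cases.

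\smallskip\noindent\emph{Case 1: $\gap(t')\notin E$.} The last step gives $\sigma_a(g)=e$ for some $g\in I\smallsetminus E$ and $e\in E$. (If $t'_p=\infty$, we replace $t'_p$ by a large integer, which does not change the finite vector $M_at'$.)

Suppose first that $\eta=-\infty$ and $\sigma_a$ is nonincreasing; here $e=\gamma$. For $x\le-2W$, the function $\sigma_a(x)$ is either constant or of the form $\pm x+c$ with $|c|\le2W$. Since $|\gamma|\le2C$, we can have $g<-G$ only in the constant case. Hence $\sigma_a(x)\ge\gamma$ for all $x\le-G$. By applying a pushing action at most $C+G$ times we bring any gap in $I$ to at most $-G$. Applying $M_a$ afterwards gives a reset. This also covers the intermediate gap $-\infty$: as $\sigma_a$ is nonincreasing and not constant, $z_{pq}$ is finite, so the resulting $p$-coordinate is finite and the resulting gap is $\lim_{x\to-\infty}\sigma_a(x)$.

In the remaining situations $\sigma_a$ maps $I$ into $I$. Being monotone, it takes the extreme value $e$ also at a finite end $e'$ of $I$, and $e'\in E$ since no arrow enters $E$. If $e\ne e'$, we follow $a$ by an arrow $e\to e'$. We obtain a monotone $1$-Lipschitz map $\sigma:I\to I$ with $\sigma(e')=\sigma(g)=e'$, where $g\ne e'$. It is constant between $e'$ and $g$, so it brings every point of $I\smallsetminus\{e'\}$ closer to $e'$. A small power of it, followed if necessary by an arrow to $\gamma$, yields a reset.

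\smallskip\noindent\emph{Case 2: $\gap(t')\in E$ and $\hgt(t')<h+G$.} Read from $t'$ to the starting vector, the steps form a walk along arrows within $E$ that gains more than $2G$ in height. The gain of a step depends only on its action and its initial gap, and is at most $G+W\le2G$. The walk decomposes into cycles of length at most two, and at most one further step. So one of these cycles has a gain $\lambda\in[1,4G]$. If it passes through $\gamma$, then Claim~\ref{cl:eigen} applies.

Otherwise it is a loop at $\eta$, with $M_a(0,\eta)=(0,\eta)+\lambda$. If $\sigma_a(\eta+1)=\eta$, then we get a reset as at the end of Case~1. If not, then $\sigma_a(\eta+1)=\eta+1$. The second minimum in~\eqref{eq:sigma} then does not grow from $\eta$ to $\eta+1$, so it equals $\lambda$ for all $g\ge\eta$. For $m\ge h+C+W$, the vector $M_a\chi(m)$ is thus in $T$ and has the $p$-coordinate $f_{pp}(m)+\lambda\le m+\lambda$. Hence $f_{pp}(m+\lambda)\ge f_{pp}(m)+\lambda$, which is (a) for $j=p$.

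\smallskip
By Claim~\ref{cl:reset}, this proves Proposition~\ref{prop:mono}.\qed

\subsection{Exponential-time algorithm}
A \emph{guess} consists of candidate slopes, a small multiple $K$ of $D$, a small $h\geq h_0$ exceeding the input counter values, and, for each $i\in Q$, a state $j_i$ and a \emph{type} (a) or (b). There are exponentially many guesses. A guess is \emph{correct} if its slopes satisfy Lemma~\ref{lem:belt}, and for each $i$ the chosen alternative of Proposition~\ref{prop:mono} holds with $j=j_i$, $h_i=h$ and $\lambda=K$. A correct guess exists, because (a) is inherited by multiples of $\lambda$.

Fix a guess. An \emph{atom} $(i,j,d,m)$, of \emph{level} $m$, has $d\in[-C,C]$ and $n=\lfloor\alpha_{ij}m\rfloor+d\ge0$. It stands for the statement $i(m)\not\preceq j(n)$. A pair of configurations with an offset $d\geq -C$ is \emph{represented} by the atom with the offset $\min(d,C)$. Atoms are derived by the following inferences.
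\begin{enumerate}
\item For each atom $i(m)\not\preceq j(n)$ and each move $i(m)\gt{a}i'(m')$ there is an inference with this atom as its conclusion. For each state $j'$ that $j(n)$ can enter by an $a$-move, take the greatest $n'$ with $j(n)\gt{a}j'(n')$; the atom representing $(i'(m'),j'(n'))$ is a premise. We omit this premise if the offset of the pair is below $-C$. We also omit it if $i'$ has type (b), $j'=j_{i'}$, $m'\ge h$, and $j(n)$ can enter both states by $a$-moves.
\item If $i$ has type (a) and $m\geq h$, then $(i,j_i,d,m)$ yields $(i,j_i,d,m+K)$.
\end{enumerate}

For every guess, all true atoms are derivable. This follows by induction on the depth of a distinguishing formula, since lowering Defender's counter and omitting premises only help Attacker.

For a correct guess, all derivable atoms are true. Indeed, by Lemma~\ref{lem:belt}, pairs with offsets below $-C$ are outside $\preceq$, and a true atom with the offset $C$ implies $f_{ij}(m)=\infty$. The counter values of Defender's two answers differ by at most $2W$; so under (b), if the answer to the state other than $j_{i'}$ fails, then both fail. Inference (2) is justified by (a).

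Hence the input pair is in $\preceq$ iff, for some guess, its offset is at least $-C$ and its atom is not derivable. It remains to decide derivability for a fixed guess.

Call an atom \emph{basic} if its level is below $h$, or if it is $(i,j_i,d,m)$ with $i$ of type (a). The input atom is basic. By construction, \emph{every inference has at most one premise that is not basic}. The basic atoms of level at least $h$ fall into a small number of \emph{classes}, according to $i$, $d$ and $m\bmod K$.

We maintain a set $Y$ of derivable basic atoms that is closed under (2); initially $Y=\emptyset$. It is stored by its atoms below level $h$ and by the least level in each class that it meets. Let $h_Y$ be the maximum of $h$ and these least levels. We form a graph on all atoms:
\begin{itemize}
\item the sources are the conclusions of inferences (1) with all premises in $Y$;
\item there is an edge $u\to v$ if an inference (1) has the conclusion $v$, a premise $u$, and its other premise, if any, in $Y$;
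\item the targets are the basic atoms outside $Y$.
\end{itemize}
By (P), this graph is $K$-periodic from level $h_Y+W$ on. By Lemma~\ref{lem:paths}, to find a reachable target it suffices to search up to level $h_Y+L$, where $L$ is small and independent of $Y$. A reachable target is derivable; we add it to $Y$, close $Y$ under (2), and repeat. If no target is reachable, then $Y$ together with the reachable atoms is closed under all inferences, because each inference has at most one non-basic premise. In that case $Y$ is the set of all derivable basic atoms.

The number $h_Y$ grows only when $Y$ meets a new class, and then by at most $L$. So it stays small. Each round adds an atom of small level, so the number of rounds is small too. This proves Theorem~\ref{th:upper}.\qed

\section{Relations between Bisimilarity and Trace Inclusion}\label{sec:trace}

We return to SOCNs with arbitrarily many states.

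\begin{thm}\label{th:trace}\hfill
\begin{enumerate}
\item There is a relation $\rho$ on SOCNs with ${\preceq}\subseteq\rho\subseteq{\sqsubseteq}$ that is decidable in polynomial space.
\item Every relation $\rho$ on SOCNs with ${\sim}\subseteq\rho\subseteq{\sqsubseteq}$ is PSPACE-hard.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We run the subset construction inside the belts. Fix candidate slopes. To \emph{trim} a set of configurations with respect to $i(m)$, we keep for each state $j$ only its greatest configuration $j(n)$. We discard it if the offset of $(i(m),j(n))$ is below $-C$, and we lower $n$ to the offset $C$ if the offset is above $C$.

A \emph{position} is a pair $(c,R)$, where $c$ is a configuration and $R$ is trimmed with respect to $c$. A move $c\gt{a}c'$ gives an edge to $(c',R')$, where $R'$ is the set of $a$-successors of the members of $R$, trimmed with respect to $c'$. We put $(c,d)\in\rho$ iff, for some candidate slopes, no position with $R=\emptyset$ is reachable from the position given by $c$ and the trimmed set $\{d\}$.

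Let $(c,d)\in\rho$. After a run from $c$ with actions $w$, the current set $R$ is nonempty. By monotonicity, for each $j(n)\in R$ some $j(n')$ with $n'\ge n$ is reachable from $d$ by $w$. Hence $c\sqsubseteq d$.

Let $c\preceq d$, and take the slopes of Lemma~\ref{lem:belt}. If $i(m)\preceq j(n)$, then trimming neither discards $j(n)$ for its offset nor lowers it below $f_{ij}(m)$. So in every reachable position $(c',R')$ some member of $R'$ simulates $c'$. Hence $(c,d)\in\rho$.

A position is given by the counter value of $c$, which is its level, and by an element of the set $P=Q\times([-C,C]\cup\{\bot\})^Q$, whose size is small. By (P), the graph of positions is $D$-periodic above $h_0$ and the initial level. By Lemma~\ref{lem:paths}, only small levels need to be explored, so positions take polynomially many bits. Savitch's theorem and an enumeration of the candidate slopes give a polynomial-space algorithm.

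(2) The following problem is PSPACE-complete~\cite{FJ15}: given an unlabelled SOCN, states $q_0,q_f$, and $b\in\N$ in binary, is the state $q_f$ reachable from $q_0(0)$ with all counter values in $[0,b]$? (The guards and the target counter value allowed in~\cite{FJ15} can be tested by using the bound.)

We take two copies $q,q'$ of each state. For each rule $e=(p\gt{z}q)$ we take an action $a_e$, states $e,e',\hat e,\hat e'$, and the rules
\begin{align*}
p&\gt{a_e,\,z}e\gt{\bullet,\,0}q, & p&\gt{a_e,\,z-b-1}\hat e'\gt{\bullet,\,b+1}q',\\
p'&\gt{a_e,\,z}e'\gt{\bullet,\,0}q', & p'&\gt{a_e,\,z-b-1}\hat e\gt{\bullet,\,b+1}q.
\end{align*}
Thus a run may switch copies exactly when the new counter value exceeds $b$. Finally, $q_f$ gets a loop with effect $0$ and a fresh action $\checkmark$, while $q'_f$ does not.

If a run within $[0,b]$ reaches $q_f$, then the corresponding word followed by $\checkmark$ is a trace of $q_0(0)$ but not of $q'_0(0)$.

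Otherwise, let $B$ be the set of configurations reachable within $[0,b]$. Take the reflexive and symmetric closure of the following pairs:
\begin{itemize}
\item $(q(n),q'(n))$ for $q(n)\in B$, and $(e(n),e'(n))$ for $q(n)\in B$ and $e$ leading to $q$;
\item $(e(n),\hat e(n-b-1))$ and $(e'(n),\hat e'(n-b-1))$ for $n>b$.
\end{itemize}
This is a bisimulation. A step that stays within $[0,b]$ is answered by its twin in the other copy. A step that exceeds $b$ is answered so as to reach a pair of the second kind, whose two sides have the same unique successor. Hence $q_0(0)\sim q'_0(0)$.
\end{proof}

By the space hierarchy theorem, the relation in (1) is not EXPSPACE-hard. Neither is $\rho\cap\rho^{-1}$, which lies between bisimilarity and trace equivalence. Part (1) also shows that Corollary~\ref{cor:onetwo} is optimal.

\begin{cor}
Simulation of an arbitrary SOCN by a one-state SOCN is in PSPACE.
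\end{cor}

\begin{proof}
In a one-state net, every trace can be performed by always using the rule with the greatest effect. Hence $\preceq$ and $\sqsubseteq$ coincide on such pairs, and both agree with $\rho$.
\end{proof}

\section{Additional Remarks}\label{sec:rem}

The reduction for two states also proves EXPTIME-hardness of simulation equivalence, since $\ell(Hk-1)\preceq\ell(Hk)$ always holds. It does not guarantee bisimilarity in the positive case. We do not know whether all relations between $\sim$ and $\preceq$ are EXPTIME-hard for two states.

The relation of Theorem~\ref{th:trace}(1) depends on the presentation of the net, and we do not claim that it is transitive. It would be interesting to know whether some preorder defined on transition systems lies between simulation and trace inclusion and is in PSPACE on SOCNs.

\end{document}
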